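# Line tension and selection of minimisers for pinned interfaces in $(d+1)$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian interfaces with $\delta$-pinning over a $d$-dimensional cylinder, for every $d\ge2$ and every pinning strength. For both gradient and Laplacian interaction, the height profile satisfies a large deviation principle at speed $N^d$, whose rate function may have several minimisers. Our main result gives the next order for the gradient interaction with arbitrary smooth positive boundary data. The boundary of the contact set carries a line tension, which is a continuous and strictly negative function of its normal. The line tension determines the term of order $N^{d-1}$ in the free energy and yields a second large deviation principle on the set of minimisers. As a special case we prove a conjecture of Bolthausen, Chiyonobu and Funaki.

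## 1. Introduction and large deviation results

### 1.1. The models

Fix $d\ge2$ and a pinning strength $\varepsilon>0$. Let $D=(0,1)\times\mathbb T^{d-1}$ and $D_N=\{1,\dots,N-1\}\times(\mathbb Z/N\mathbb Z)^{d-1}$. Adding the layers $x_1=0$ and $x_1=N$ gives $\overline D_N$. We consider the gradient Hamiltonian ($m=1$) and the Laplacian Hamiltonian ($m=2$),
$$H(\phi)=\frac12\sum_{e\subset\overline D_N}(\nabla_e\phi)^2\qquad\text{and}\qquad H(\phi)=\frac12\sum_{x\in\overline D_N}(\Delta\phi_x)^2 .$$
Here $\Delta\phi_x=\sum_{y\sim x}(\phi_y-\phi_x)$. Edges $e$ inside a boundary layer are counted with weight $\frac12$, which only affects the normalisation. Given a smooth function $g$ on $\mathbb R\times\mathbb T^{d-1}$, we put $\phi_x=N^mg(x/N)$ outside $D_N$ and define
$$\mu_N(d\phi)=\frac1{Z_{N,\varepsilon}(g)}\,e^{-H(\phi)}\prod_{x\in D_N}\big(d\phi_x+\varepsilon\delta_0(d\phi_x)\big).$$

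For $d=1$, sample path large deviations were obtained by Funaki and Sakagawa [FS] when $m=1$, and by Adams, Kister and Weber [AKW] when $m=2$. In higher dimensions [FS] treats weak self-potentials in place of $\delta$-pinning. The rate functions can have several minimisers, up to five in [AKW], and the large deviation principle (LDP) does not say which of them is observed. This concentration problem is raised in [AKW]. For $d=m=1$ it was solved by renewal theory in [BFO, FO], and the answer depends on polynomial prefactors.

For $d\ge2$ the closest earlier work is that of Bolthausen, Chiyonobu and Funaki [BCF], which builds on [BI]. They take $m=1$ and constant boundary data for which a pinned and an unpinned minimiser coexist. They show that the pinned one is selected if $d\ge3$ and $\varepsilon$ is large, and they conjecture that neither restriction is needed.

We identify the quantity behind this selection. It is the *line tension*, the free energy per unit measure of the boundary of the contact set. A line tension has been constructed for the Ising model at low temperature, for a line parallel to a lattice axis [GLMR]. Our result has no small parameter, and it allows curved or singular contact lines and degenerate minimisers.

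The proof rests on three observations.

1. The pinned set can be enclosed in an envelope whose entropy is an arbitrarily small multiple of $N^{d-1}$.
2. After the large heights have been split off, the free energy is a translation invariant submodular function of the envelope. Jensen's inequality then replaces a rough envelope by smooth ones.
3. The maximum and the minimum of a flat pinned field and a tilted field each have a contact line. This determines the sign of the line tension.

The convexity used in the second step is due to Lovász [Lo] and was applied to discrete perimeters in [CGL]. The splitting uses a functional of Modica–Mortola type [MM]. The lattice property of pinned sets is familiar from [BV], and exchanges between two fields are used extensively in [Sh].

Section 1.2 states the large deviation results. Section 2 deduces the selection of minimisers and contains the variational analysis. Section 3 proves the results of Section 1.2, using estimates on partition functions from Appendix A.

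### 1.2. Sample path large deviations

#### 1.2.1. Empirical profile and volume order

The *profile* of $\phi$ is $h_N(y)=N^{-m}\phi_{\lfloor Ny\rfloor}$, an element of $L^2(D)$. We write $B(h,\delta)$ for balls in this space. For a finite set $\Lambda$, let $Z^\varepsilon_\Lambda$ and $Z_\Lambda$ be the partition functions with and without pinning when $\phi=0$ outside $\Lambda$. The pinning free energy is the limit along boxes
$$\tau=\lim_{Q\uparrow\mathbb Z^d}|Q|^{-1}\log (Z_Q^\varepsilon/Z_Q).$$
For $m=1$ it is positive for all $\varepsilon>0$; see [F, Section 7]. For $h\in g+H_0^m(D)$ put
$$\Sigma(h)=\frac12\int_D|\mathcal Dh|^2-\tau\,|\{h=0\}|,$$
where $\mathcal D=\nabla$ if $m=1$ and $\mathcal D=\Delta$ if $m=2$. Put $\Sigma=\infty$ otherwise. Let $\Sigma_*$ be the minimum of $\Sigma$ and $\mathcal M$ the set of minimisers.

**Theorem 1.1.** *Let $m\in\{1,2\}$. Under $\mu_N$, the profile $h_N$ satisfies the LDP in $L^2(D)$ with speed $N^d$ and good rate function $\Sigma-\Sigma_*$.*

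#### 1.2.2. Surface order

Define the unnormalised law
$$\mathcal Z_N(\mathcal B)=\frac{Z_{N,\varepsilon}(g)}{Z_{D_N}}\,\mu_N(h_N\in\mathcal B).$$
For $h\in\mathcal M$ let $V_h=\{h=0\}$, and let $\nu$ be the outer normal of $V_h$. Integrals over boundaries are taken with respect to $\mathcal H^{d-1}$. The following is our main result.

**Theorem 1.2.** *Let $m=1$, $d\ge2$ and $\varepsilon>0$. There is an even continuous function $\gamma\colon S^{d-1}\to(0,\infty)$, depending only on $d$ and $\varepsilon$, with the following property. If $g>0$ on $\partial D$, then for every $h\in\mathcal M$,*
$$\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac{\log\mathcal Z_N(B(h,\delta))+N^d\Sigma_*}{N^{d-1}}=\mathcal G(h):=\int_{\partial V_h}\gamma(\nu).$$
*The same holds with $\liminf$ in place of $\limsup$.*

The line tension is $-\gamma$. A finite-volume formula for it is given in Section 3.2.

**Remark 1.3.** Theorem 1.1 extends the method of [AKW] fairly directly. Theorem 1.2 uses the inequality $H(\phi\vee\phi')+H(\phi\wedge\phi')\le H(\phi)+H(\phi')$, which fails for $m=2$. We do not obtain the surface order for the Laplacian model.

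## 2. Minimisers of the rate function

In this section $m=1$ and $g>0$ on $\partial D$. Only the boundary values matter, so we assume $g>0$ everywhere. Put $\theta=\sqrt{2\tau}$ and $\operatorname{Per}V=\mathcal H^{d-1}(\partial V)$.

### 2.1. Selection of minimisers

We recall the regularity theory of the one-phase problem.

**Proposition 2.1** ([AC]; see also [V]). *Every $h\in\mathcal M$ is non-negative, Lipschitz, harmonic where it is positive, and smooth and positive near $\partial D$. Moreover $\Delta h=\theta\,\mathcal H^{d-1}|_{\partial V_h}$, and:*

*(R1) $cr^{d-1}\le\mathcal H^{d-1}(\partial V_h\cap B_r(y))\le Cr^{d-1}$ for $y\in\partial V_h$ and small $r$.*

*(R2) Outside a closed $\mathcal H^{d-1}$-null set, $\partial V_h$ is a smooth hypersurface. On one side of it $h$ vanishes. On the other side $h$ is smooth up to the hypersurface, where $\nabla h=\theta\nu$.*

**Theorem 2.2.** *The functional $\mathcal G$ is continuous on the compact set $\mathcal M$, and*
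$$\log\frac{Z_{N,\varepsilon}(g)}{Z_{D_N}}=-N^d\Sigma_*+N^{d-1}\max_{\mathcal M}\mathcal G+o(N^{d-1}).$$
*The profile satisfies the LDP with speed $N^{d-1}$ and good rate function equal to $\max_{\mathcal M}\mathcal G-\mathcal G$ on $\mathcal M$ and to $+\infty$ elsewhere. In particular it concentrates on the maximisers of $\mathcal G$. The harmonic extension of the boundary data is never selected if $\mathcal M$ contains another function.*

Now let $g=a_0>0$ at $y_1=0$ and $g=a_1>0$ at $y_1=1$, with $\sqrt{a_0}+\sqrt{a_1}=\sqrt\theta$. By [BCF, Sections 1.3–1.4], $\mathcal M$ consists of the affine function $\bar h$ and
$$\hat h(y)=(a_0-\theta y_1)_++(a_1-\theta(1-y_1))_+ .$$
Here $\mathcal G(\bar h)=0$ and $\mathcal G(\hat h)=2\gamma(e_1)>0$. Theorem 2.2 therefore gives the conjecture stated after Theorem 1.2 of [BCF], with the exact rate.

**Corollary 2.3.** *In this situation, for all $d\ge2$, $\varepsilon>0$ and $0<\delta<\|\hat h-\bar h\|_2$,*
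$$\mu_N\big(\|h_N-\hat h\|_2>\delta\big)=\exp\big(-(2\gamma(e_1)+o(1))N^{d-1}\big)\longrightarrow0 .$$

### 2.2. Proofs: Variational analysis

Testing $\Delta h$ against $1-h/g\in H_0^1(D)$ gives
$$\int_D\nabla h\cdot\nabla(h/g)=\theta\operatorname{Per}V_h\qquad(h\in\mathcal M).\tag{2.1}$$
Both terms of $\Sigma$ are lower semicontinuous in $L^2$. Hence, if $v_n\to h$ in $L^2$ and the sum of the two terms at $v_n$ is at most $\Sigma(h)$, each term converges. Then $v_n\to h$ in $H^1$ and $\{v_n=0\}\to V_h$ in measure.

*Proof of Theorem 2.2.* By this observation and (2.1), both $V_h$ and $\operatorname{Per}V_h$ depend continuously on $h\in\mathcal M$. Reshetnyak's theorem [AFP, Theorem 2.39] says that integrals of continuous $1$-homogeneous functions of vector measures converge whenever the measures converge weakly and their total masses converge. So $\mathcal G$ is continuous.

By Theorem 1.1, $\mathcal M$ is compact and the complement of any neighbourhood of it has probability at most $e^{-cN^d}$. The remaining claims follow from Theorem 1.2 by covering $\mathcal M$ with finitely many small balls. ∎

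Divide each unit cube into the $d!$ simplices on which the coordinates are ordered, and let $\overline u$ be the piecewise affine interpolation of a lattice function $u$. Each simplex has one lattice edge in each direction, so
$$H(u)=\frac12\int_{ND}|\nabla\overline u|^2 .$$
Also $\int\overline u=\sum_xu_x$ if $u$ vanishes on the boundary layers. Let $g_N$ be the corresponding interpolation of $g$ at mesh $1/N$. In the next lemma $\Sigma$ is given by its formula, regardless of boundary values.

**Lemma 2.4.** *Let $v_N\in H^1(D)$ have boundary values $g_N-t/N$, where $1\le t\le cN$. Then $\Sigma(v_N)\ge\Sigma_*-Ct/N$. If $t$ is fixed and $v_N\to h\in\mathcal M$ in $L^2$, then*
$$\liminf_{N\to\infty} N(\Sigma(v_N)-\Sigma_*)\ge-t\theta\operatorname{Per}V_h .$$

*Proof.* We may assume $\Sigma(v_N)\le\Sigma_*$, so $v_N$ is bounded in $H^1$. Put $q_N=g/(g_N-t/N)-1$. Then $\|q_N\|_{W^{1,\infty}}\le Ct/N$. The function $(1+q_N)v_N$ has boundary values $g$ and the same zero set as $v_N$. Thus
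$$\Sigma_*\le\Sigma(v_N)+\int\nabla v_N\cdot\nabla(q_Nv_N)+Ct^2/N^2,$$
which gives the first claim. In the second case $v_N\to h$ in $H^1$, and $Nq_N\to t/g$ weakly-$*$ in $W^{1,\infty}$. Now apply (2.1). ∎

## 3. Proofs: Large deviation principles

Constants may depend on $d$, $\varepsilon$ and, where they occur, the boundary data and the macroscopic profile.

### 3.1. Expansion and proof of Theorem 1.1

For $A\subset\Lambda$ put $W_\Lambda(A)=\varepsilon^{|A|}Z_{\Lambda\setminus A}/Z_\Lambda$. For $A\subset D_N$, let $u_A$ minimise $H$ among the fields that have the prescribed boundary values and vanish on $A$. Let $P_A$ be the centred Gaussian law with $\phi=0$ outside $D_N\setminus A$. Expanding the product in $\mu_N$ gives
$$\frac{Z_{N,\varepsilon}(g)}{Z_{D_N}}\,\mu_N(\cdot)=\sum_{A\subset D_N}W_{D_N}(A)\,e^{-H(u_A)}P_A(u_A+\phi\in\cdot).\tag{3.1}$$
Let $f$ range over fields that have the prescribed boundary values and vanish on $A$. For symmetric $\mathcal C$ and closed convex $\mathcal K$, a Gaussian shift and a separating half-space give
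$$e^{-H(u_A)}P_A(u_A+\phi\in f+\mathcal C)\ge e^{-H(f)}P_A(\mathcal C),\qquad e^{-H(u_A)}P_A(u_A+\phi\in\mathcal K)\le\sup_{f\in\mathcal K}e^{-H(f)}.\tag{3.2}$$
We also use
$$Z_\Lambda/Z_{\Lambda\setminus\{x\}}=(2\pi\operatorname{Var}_\Lambda\phi_x)^{1/2}.\tag{3.3}$$

The covariance of $P_A$ has trace at most $\operatorname{tr}(-\Delta_{D_N})^{-m}=o(N^{d+2m})$. So $P_A(\|h_N\|_2\le\delta)\ge\frac12$ for large $N$, uniformly in $A$. As in [AKW], the Gaussian isoperimetric inequality then gives, for every $s>0$,
$$P_A\big(h_N\text{ is at distance}>\delta\text{ from the profiles of }\{H\le sN^d\}\big)\le e^{-sN^d},\tag{3.4}$$
where the fields in $\{H\le sN^d\}$ have zero boundary values.

**The pinning reward.** To *freeze* a site means to set its height to zero, with weight one. By (3.3), freezing divides a partition function by a factor in $[c,N^C]$. Frozen walls of thickness $m$ make partition functions factorise. Also $Z^\varepsilon_\Lambda\le C^{|\Lambda|}$, because a site with maximal first coordinate has variance at most one. Hence $\tau$ exists by superadditivity. Freezing $O(N^{d-1})$ sites shows that for every finite union $V$ of dyadic cubes,
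$$\log\sum_{A\subset NV\cap D_N}W_{D_N}(A)=\tau|V|N^d+o(N^d).\tag{3.5}$$

**Lower bound.** Let $\Sigma(h)<\infty$. The derivatives of $h$ up to order $m$ vanish almost everywhere on $\{h=0\}$. By Lebesgue differentiation and the Poincaré inequality, the dyadic cube $Q$ of side $r$ containing almost any given point of $\{h=0\}$ satisfies
$$\sum_{j\le m}r^{2(j-m)}\int_Q|\nabla^jh|^2=o(r^d).$$
We can therefore cut $h$ off on slightly smaller concentric cubes at an arbitrarily small cost in $H^m$. So $h$ is approximated in $H^m$ by smooth functions $\tilde h$ that equal $g$ near $\partial D$ and vanish on sets $V$ as in (3.5), with $|V|\ge|\{h=0\}|-o(1)$. Apply (3.2) with $f=N^m\tilde h(\cdot/N)$, and then (3.5). This gives $\liminf N^{-d}\log\mathcal Z_N(B(h,\delta))\ge-\Sigma(h)$.

**Upper bound.** Profiles of fields $f$ with $H(f)\le sN^d$ form a precompact set. Their limits $h$ as $N\to\infty$ lie in $g+H_0^m$ and satisfy $\frac12\int|\mathcal Dh|^2\le\liminf N^{-d}H(f)$. Indeed, summation by parts bounds all $m$-th differences of $f-N^mg(\cdot/N)$, which vanishes outside $D_N$.

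Given $h\in L^2$ and $\eta>0$, choose $V$ with $|V\triangle\{h=0\}|<\eta$. For small $\delta$, only sets with $|A\setminus NV|\le2\eta N^d$ contribute to $\mathcal Z_N(B(h,\delta))$. By (3.3), each extra pin multiplies $W_{D_N}$ by at most $C$. By (3.5), the total weight of these sets is at most $\exp(N^d(\tau|\{h=0\}|+o_\eta(1)))$. Now (3.2) gives
$$\lim_{\delta\downarrow0}\limsup_{N\to\infty}N^{-d}\log\mathcal Z_N(B(h,\delta))\le-\Sigma(h).$$

Finally, the sets with $H(u_A)>sN^d$ contribute at most $e^{(C-s)N^d}$ to (3.1). By (3.4), there is thus a compact set such that the complement of each of its neighbourhoods has mass at most $2e^{(C-s)N^d}$ for large $N$. A covering argument gives the upper bound for closed sets. In particular $N^{-d}\log\mathcal Z_N(L^2)\to-\Sigma_*$, and the theorem follows. ∎

### 3.2. Construction of the line tension

From now on $m=1$. Distances between sites are taken in the supremum norm. Variances are effective resistances. We use that a resistance is at most the graph distance, and that it is at most $C\log r$ between two sites of a box with sides comparable to $r\ge2$.

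We need two classical results.

* *Four functions theorem* [AD, KR]. If non-negative functions on $\mathbb R^n$ satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$, then $\int f_1\int f_2\le\int f_3\int f_4$ for every product of $\sigma$-finite measures.
* *Convexity* [Lo]. If $\mathcal P$ is a submodular function of the subsets of a finite set and $\mathcal P(\emptyset)=0$, then $\rho\mapsto\int_0^1\mathcal P(\{\rho\ge s\})\,ds$ is convex on $[0,1]$-valued functions.

Let $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$, and identify functions on it with periodic functions on $\mathbb Z^d$. If $\mathcal P$ is also translation invariant on $\mathbb T_N$, and $\rho$ is a convex combination of translates of $1_U$, then
$$\mathcal P(U)\ge\int_0^1\mathcal P(\{\rho\ge s\})\,ds.\tag{3.6}$$

We make the convention $Z_{\mathbb T_N}=(2\pi dN)^{1/2}Z_{\mathbb T_N\setminus\{0\}}$ and write $W=W_{\mathbb T_N}$. By (3.3), the ratio $W(A\cup\{x\})/W(A)$ increases with $A\not\ni x$. The convention makes this true also at $A=\emptyset$. So $W$ is translation invariant and log-supermodular. Identifying $D_N$ with $\mathbb T_N\setminus\{x_1=0\}$, we obtain $W\le W_{D_N}$ on subsets of $D_N$.

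Let $f\ge0$ be a lattice function with bounded increments. Put $U_f=\{f=0\}$, and let $S_f$ be the set of sites of $U_f$ that have a neighbour outside $U_f$. Let $Q$ be a box or $\mathbb T_N$, with outer vertex boundary $\partial Q$. Let $H_Q$ be the energy of the edges with both ends in $Q$. For an integer $M\ge1$ and $A\subset U_f\cap Q$, define
$$e_M(A,f,Q)=\min_w\,\big(H_Q(f+w)-H_Q(f)\big).$$
The minimum is over all $w$ with $|w|\le M$ that vanish on $A$ and at distance greater than $M$ from $S_f$. Set
$$\mathcal N_M(f,Q)=\log\sum_{A\subset U_f\cap Q}W_Q(A)e^{-e_M(A,f,Q)}-\tau|U_f\cap Q|-\frac\alpha2|U_f\cap\partial Q|.$$
The constant $\alpha$ is chosen in the next lemma, which is proved in Appendix A. Write $Q_R=\{1,\dots,R-1\}^d$. Call a box *pure* if its distance from $S_f$ exceeds $M+1$.

**Lemma 3.1.** *There are $\alpha\in\mathbb R$ and $\varkappa\in(0,1)$ such that the following hold. The constants may depend on the bound on $|\nabla f|$.*

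*(a) If a coordinate hyperplane $\Pi$ cuts a box $Q$ into boxes $Q'$ and $Q''$, then*
$$|\mathcal N_M(f,Q)-\mathcal N_M(f,Q')-\mathcal N_M(f,Q'')|\le CM^3\sum_{y\in\Pi\cap Q}(1+\operatorname{dist}(y,S_f\cup Q^c))^{-\varkappa}.$$

*(b) For $f$ on the torus,*
$$|\mathcal N_M(f,\mathbb T_N)-\mathcal N_M(f,Q_N)|\le CM^3\Big(N^{d-1-\varkappa}+\sum_{y\in\mathbb T_N\setminus Q_N}(1+\operatorname{dist}(y,S_f))^{-\varkappa}\Big).$$

*(c) A pure box with sides comparable to $r$ satisfies $|\mathcal N_M(f,Q)|\le Cr^{d-1-\varkappa}$.*

*(d) For $A\subset D_N$,*
$$\log\frac{W_{D_N}(A)}{W(A)}\le CN^{d-1-\varkappa}+C\sum_{y:\,y_1=0}\operatorname{dist}(y,A)^{-\varkappa}.$$

By the four functions theorem, $U\mapsto-\log\sum_{A\subset U}W(A)$ is submodular. Apply (3.6) with $\rho\equiv|U|/N^d$, and then (b) and (c) with $f=0$. This gives
$$\log\sum_{A\subset U}W(A)\le\tau|U|+CN^{d-1-\varkappa}\qquad\text{for all }U\subset\mathbb T_N.\tag{3.7}$$

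Put $\ell_{\nu,t}(x)=\theta(x\cdot\nu-t)$ and $\beta(\nu)=\frac{\theta^2}{12}\sum_i|\nu_i|^3$. For powers of two $R>M$, define
$$\gamma_{M,R}(\nu)=\beta(\nu)+R^{-d}\int_{|t|\le10dR}\mathcal N_M(\ell_{\nu,t}^+,Q_R)\,dt .$$
This is continuous in $\nu$ by dominated convergence. The range of integration contains all $t$ for which $Q_R$ is not pure. By (c), any other range of length $O(R)$ with this property gives the same value up to $O(R^{-\varkappa})$.

Cutting $Q_{2R}$ into $2^d$ cubes and integrating (a) gives $|\gamma_{M,2R}-\gamma_{M,R}|\le CM^3R^{-\varkappa}$. Hence there is a continuous function $\gamma_M$ with
$$|\gamma_M-\gamma_{M,R}|\le CM^3R^{-\varkappa}.\tag{3.8}$$
Reflection in the centre of $Q_R$ shows that $\gamma_M$ is even. It increases with $M$, because $e_M$ decreases. We define
$$\gamma=\lim_{M\to\infty}\gamma_M .$$
In Section 3.5 we show that $\gamma$ is finite, continuous and positive.

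A *regular profile* is a Lipschitz function $F\colon\mathbb T^d\to[0,\infty)$ that satisfies (R1) and (R2), with $V=\{F=0\}$ in place of $V_h$. We discretise it by
$$f^\omega(x)=NF((x+\omega)/N),$$
and write $\mathbb E$ for the average over $\omega\in[-\frac12,\frac12]^d$. Thus $\mathbb E|U_{f^\omega}|=N^d|V|$.

**Proposition 3.2.** *For a regular profile,*
$$\lim_{N\to\infty}N^{1-d}\,\mathbb E\,\mathcal N_M(f^\omega,\mathbb T_N)=\int_{\partial V}(\gamma_M-\beta)(\nu).$$
*The same holds if $F$ is replaced by $\theta\operatorname{dist}(\cdot,V_N)$, with the Euclidean distance, where the $V_N$ are smooth closed sets converging smoothly to $V$.*

*Proof.* For a power of two $r\le N$, divide $[0,N]$ at the points $0,r,\dots,(\lfloor N/r\rfloor-1)r,N$. Let $\mathcal Q_r$ be the product partition. Its cells have sides in $[r,2r)$, and each cell of $\mathcal Q_{2r}$ consists of at most $3^d$ cells of $\mathcal Q_r$.

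Open the torus by Lemma 3.1(b). Then descend through the partitions $\mathcal Q_r$ down to $r=R$, discarding pure boxes by (c) and cutting the others by (a). We average the resulting estimate over all lattice translates of $f^\omega$, which does not change $\mathcal N_M(f^\omega,\mathbb T_N)$.

By (R1), at most $CsN^{d-1}$ sites lie within distance $s\ge1$ of $S_{f^\omega}$. So at most $C(N/r)^{d-1}$ boxes are treated at scale $r$. The walls of $\mathcal Q_r$ have density at most $C/r$. The mean error at scale $r$ is therefore at most
$$CM^3\Big((N/r)^{d-1}r^{d-1-\varkappa}+\frac1r\sum_{y:\,\operatorname{dist}(y,S_{f^\omega})\le Cr}(1+\operatorname{dist}(y,S_{f^\omega}))^{-\varkappa}\Big)\le CM^3r^{-\varkappa}N^{d-1}.$$
Opening the torus obeys the same bound with $r=N$. At scale $R$, all but a fraction $O(R/N)$ of the boxes are translates of $Q_R$. Hence
$$\mathbb E\,\mathcal N_M(f^\omega,\mathbb T_N)=R^{-d}\int\mathcal N_M\big(NF(\tfrac{z+\cdot}N),Q_R\big)\,dz+O(M^3R^{-\varkappa}N^{d-1})+O_{M,R}(N^{d-2}),$$
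where the integral is over those $z\in N\mathbb T^d$ for which $Q_R$ is not pure.

The integrand is bounded uniformly in $N$, and $z$ stays within distance $CR$ of $N\partial V$. By (R1), a small neighbourhood of the singular set contributes an arbitrarily small multiple of $N^{d-1}$. Elsewhere write $z=Ny-t\nu(y)$ with $y\in\partial V$. Then $NF((z+\cdot)/N)\to\ell^+_{\nu(y),t}$, and for almost every $t$ the lattice zero sets eventually agree in any bounded window. Let $N\to\infty$ and then $R\to\infty$. All the estimates are uniform along a smoothly convergent sequence $V_N$. ∎

The term $\beta$ accounts for the discretisation of a kink. For Lipschitz $\psi$ on $N\mathbb T^d$,
$$\mathbb E\,H(\psi(\cdot+\omega))=\frac12\int|\nabla\psi|^2-\frac12\sum_i\int\operatorname{Var}_{s\in[0,1]}\big(\partial_i\psi(z+se_i)\big)\,dz.\tag{3.9}$$
At a kink of the form $\ell^+_{\nu,t}$, the subtracted term per unit area is $\frac12\sum_i\theta^2|\nu_i|^3\int_0^1s(1-s)\,ds=\beta(\nu)$.

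### 3.3. Proof of the lower bound in Theorem 1.2

Let $h\in\mathcal M$. For small $c_0>0$, the function $F=h\wedge c_0$ is constant near $\partial D$ and defines a regular profile. Take $\zeta\in C_c^\infty(D)$ equal to one near $V_h$. Put $h_1=\zeta h$ and $h_2=h-h_1$, so that $h_2$ is smooth. The field
$$\tilde f(x)=Nh_1((x+\omega)/N)+Nh_2(x/N)$$
has the prescribed boundary values, and it equals $f^\omega$ on a macroscopic neighbourhood of $NV_h$.

For $A\subset U_{f^\omega}$, apply (3.2) to $\tilde f+w$, where $w$ attains $e_M(A,f^\omega,\mathbb T_N)$. Since $W_{D_N}\ge W$, for large $N$ we get
$$\log\mathcal Z_N(B(h,\delta))\ge\mathcal N_M(f^\omega,\mathbb T_N)+\tau|U_{f^\omega}|-H(\tilde f)-\log2.\tag{3.10}$$

We expand $\mathbb EH(\tilde f)$ into three terms.

* The term from $h_2$ is $\frac12N^d\int|\nabla h_2|^2+O(N^{d-2})$, by the midpoint and trapezoidal rules.
* After summation by parts, the cross term is $-N^d\int h_1\Delta h_2+O(N^{d-2})$. Here we use that $h_1$ is Lipschitz and $\omega$ is centred.
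* By (3.9) and Fatou's lemma, the term from $h_1$ is at most $\frac12N^d\int|\nabla h_1|^2-N^{d-1}\int_{\partial V_h}\beta+o(N^{d-1})$.

Averaging (3.10) and using Proposition 3.2 gives
$$\log\mathcal Z_N(B(h,\delta))\ge-N^d\Sigma_*+N^{d-1}\int_{\partial V_h}\gamma_M-o(N^{d-1}).$$
Let $N\to\infty$ and then $M\to\infty$. ∎

### 3.4. Proof of the upper bound in Theorem 1.2

Fix a large integer $k$, put $M=k^3$, and let $K\ge k^4$. For $s\ge0$ define
$$\chi(s)=\cos^2\Big(\frac{(s-K)_+}K\wedge\frac\pi2\Big),\qquad\Psi(s)=\int_0^s\sqrt\chi,\qquad\Phi(s)=\int_0^s\sqrt{1-\chi},\qquad c_K=\theta\int_0^\infty\chi .$$
Then $\Psi$ takes values in $[0,2K]$ and is the identity on $[0,K]$. With $p(v)=1-(v-K)_+^2/K^2$ we have
$$\chi=p(\Psi)=(1-\Phi/K)_+^2 .$$
For $v\colon\mathbb T_N\to[0,2K]$ put
$$\mathcal F(v)=H(v)+\tau\sum_xp(v_x).$$
For $U_N\subset\mathbb T_N$, we write $U_N\to V$ if the union of the cubes of side $1/N$ centred at the points of $U_N/N$ converges to $V$ in measure.

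**Reduction to a statement on the torus.** The next proposition is used twice, here and in Section 3.5.

**Proposition 3.3.** *Let $V$ be the zero set of a regular profile, and let $\lambda\ge1$. For each $N$ let $\mathcal A_N$ be a family of subsets of $\mathbb T_N$. Suppose each $A\in\mathcal A_N$ comes with a number $\mathcal E(A)$ and a function $u\ge0$ vanishing on $A$. Call $A$ typical if*
$$\mathcal E(A)\le\tau|\{u\le k\}|+\lambda kN^{d-1}.$$
*Assume the following for large $N$.*

*(H1) Every component of $\{u>k\}$ contains a site where $u>\sqrt N$.*

*(H2) $\mathcal E(A)\ge\frac12H(u\wedge t)+\tau|\{u\le t\}|-\lambda tN^{d-1}$ for $k\le t\le\sqrt N$.*

*(H3) Uniformly over typical $A$, we have $\{u\le k\}\to V$ and*
$$\mathcal E(A)\ge\mathcal F(\Psi(u))-(c_K\operatorname{Per}V+1/k)N^{d-1}.$$

*Then, if $k\ge C$,*
$$\limsup_{N\to\infty}N^{1-d}\log\sum_{A\in\mathcal A_N}W(A)e^{-\mathcal E(A)}\le\int_{\partial V}\gamma_M+Ck^{-1/2}.$$
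*The constant $C$ depends only on $d$, $\varepsilon$, $\lambda$ and $\operatorname{Per}V$.*

We first deduce the upper bound. By (3.4) and the Poincaré inequality, $P_A(\|h_N\|_2>\delta)\le e^{-c\delta^2N^d}$. So the sets $A$ for which the profile of $u_A$ lies outside $B(h,2\delta)$ contribute at most $\exp(-N^d(\Sigma_*+c\delta^2-o(1)))$ to $\mathcal Z_N(B(h,\delta))$.

By a diagonal argument, it suffices to bound $\sum_{A\in\mathcal A_N}W_{D_N}(A)e^{-H(u_A)}$ for families along which the profiles of $u_A$ converge to $h$ in $L^2$, uniformly in $A$. We take $V=V_h$ and
$$u=u_A\wedge2\sqrt N,\qquad\mathcal E(A)=H(u_A)-N^d\Sigma_*-\log\frac{W_{D_N}(A)}{W(A)} .$$
The function $u$ equals $2\sqrt N$ on both boundary layers, so it is defined on $\mathbb T_N$. The logarithm lies in $[0,CN^{d-1}]$ by Lemma 3.1(d).

*Verification of (H1).* The function $u_A$ is non-negative and harmonic outside $A$. By the maximum principle, every component of $\{u_A>k\}$ reaches a boundary layer.

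*Verification of (H2).* The interpolation of $(u_A-2t)_+$ vanishes on every unit cube at whose vertices $u_A\le2t$. All but $CH(u\wedge2t)/t^2$ of the sites of $\{u\le t\}$ are lower corners of such cubes. Lemma 2.4 gives
$$H((u_A-2t)_+)\ge N^d\Sigma_*+\tau|\{u\le t\}|-Ct^{-2}H(u\wedge2t)-CtN^{d-1}.$$
Since $H(u_A)\ge H((u_A-2t)_+)+H(u\wedge2t)$, (H2) holds for large $k$, with $\lambda$ independent of $k$ and $K$.

*Verification of (H3).* Take any sequence of typical sets. Then
$$H(u_A)\le N^d\Sigma_*+\tau|\{u\le k\}|+O(N^{d-1}).$$
Lower semicontinuity of the energy gives $\liminf N^{-d}|\{u\le k\}|\ge|V_h|$. Together with the convergence of the profiles, this implies $\{u\le k\}\to V_h$.

A pin within distance $L$ of a boundary site forces an energy of at least $c_LN^2$ near that site. As $H(u_A)=O(N^d)$, only $O_L(N^{d-2})$ boundary sites have such a pin. By Lemma 3.1(d), the logarithm in $\mathcal E(A)$ is thus $o(N^{d-1})$.

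Put $z=\Phi(u_A)$. Since $\Psi'^2+\Phi'^2=1$, we have
$$H(u_A)\ge H(\Psi(u))+H(z).\tag{3.11}$$
Let $\Phi^{-1}$ be the inverse of $\Phi$ on $[K,\infty)$. For $K<t<(1+\pi/2)K$, Lemma 2.4 applies to the rescaling of $(\Phi^{-1}(\overline z)-t)_+$. Integrate its second conclusion against the probability measure $-\chi'(t)\,dt$, whose mean is $c_K/\theta$. Its first conclusion justifies the use of Fatou's lemma. We obtain
$$H(z)-\tau\int(1-\overline z/K)_+^2\ge N^d\Sigma_*-(c_K\operatorname{Per}V_h+o(1))N^{d-1}.\tag{3.12}$$

On each simplex, $(1-\overline z/K)_+^2$ differs from the interpolation of $(1-z/K)_+^2=p(\Psi(u))$ by at most $CK^{-2}\operatorname{osc}(z\wedge2K)^2$. This is Taylor's formula if $\max z\le2K$, and it is trivial otherwise. By (H2) and typicality,
$$H(z\wedge2K)\le H(u\wedge4K)\le C\lambda KN^{d-1}.$$
So the integral in (3.12) equals $\sum_xp(\Psi(u_x))$ up to $CN^{d-1}/K$. Now (3.11) and (3.12) give (H3).

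Proposition 3.3 and $\gamma_M\le\gamma$ yield the upper bound in Theorem 1.2 on letting $k\to\infty$.

**Key lemmas.** The proof of Proposition 3.3 rests on two lemmas. The first constructs the envelope. Put
$$Y(A)=\mathcal E(A)-\tau|\{u\le k\}|+2\lambda kN^{d-1}.$$
By (H2), $Y(A)\ge\lambda kN^{d-1}$. A set is typical exactly when $Y(A)\le3\lambda kN^{d-1}$.

**Lemma 3.4.** *Under (H1) and (H2) there are sets $U(A)$ with $A\subset U(A)\subset\{u\le k\}$ such that, for every $j\ge0$, the sets $A$ with $Y(A)\le j$ give at most $C\exp(Cjk^{-2}\log^2k)$ different values of $U(A)$.*

The second bounds the free energy of an envelope. For $A\subset U\subset\mathbb T_N$ define
$$\mathcal F(A,U)=\min\{\mathcal F(v):v=0\text{ on }A,\ v\le k\text{ on }U\},\qquad\mathcal P(U)=-\log\sum_{A\subset U}W(A)e^{-\mathcal F(A,U)} .$$

**Lemma 3.5.** *Let $V$ be the zero set of a regular profile. If $U_N\to V$, then*
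$$\liminf_{N\to\infty}N^{1-d}\mathcal P(U_N)\ge\int_{\partial V}(c_K-\gamma_M-C/k),$$
*where $C$ depends only on $d$ and $\varepsilon$.*

**Conclusion.** We prove Proposition 3.3. Group the sets $A$ according to $\lfloor Y(A)\rfloor$ and $U(A)$. By (3.7) and Lemma 3.4, those with $\lfloor Y(A)\rfloor=j$ contribute at most
$$C\exp\big(Cjk^{-2}\log^2k-j+(2\lambda k+o(1))N^{d-1}\big).$$
For large $k$, the sets that are not typical therefore contribute at most $\exp(-kN^{d-1}/2)$. This is negligible, because $\gamma_M\ge\gamma_1\ge-C$. The sets with $|\{u\le k\}\setminus U(A)|>N^{d-1/2}$ carry an extra factor $\exp(-\tau N^{d-1/2})$ and are negligible as well.

For the remaining sets, $U(A)\to V$ uniformly, and $U(A)$ takes at most $C\exp(C\lambda k^{-1}\log^2k\,N^{d-1})$ values. The function $\Psi(u)$ is admissible for $\mathcal F(A,U(A))$. By (H3), each value $U$ contributes at most
$$\exp\big(-\mathcal P(U)+(c_K\operatorname{Per}V+1/k)N^{d-1}\big).$$
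Lemma 3.5 completes the proof. ∎

**Proof of Lemma 3.4.** We use the partitions $\mathcal Q_r$ with half-open cells, down to single sites at $r=1$. Call a cell *mixed* if it meets both $A$ and $\{u>k\}$. Starting from the whole torus, subdivide mixed cells until none is left. Let $U(A)$ be the union of the final cells that meet $A$. Then $A\subset U(A)\subset\{u\le k\}$.

The set $U(A)$ is determined by a labelled tree of bounded degree whose inner vertices are the mixed cells. At most $C^{n+1}$ such trees have at most $n$ inner vertices. It remains to count the mixed cells.

Consider a mixed cell of $\mathcal Q_r$, and put $t=\max(k,\sqrt r)$. Let $\hat Q\subset\mathbb Z^d$ be the $r$-neighbourhood of the cell. There are two cases.

* If $u\ge t$ somewhere in $\hat Q$, the resistance bound gives $H_{\hat Q}(u\wedge t)\ge ct^2/\log r$, because $\hat Q$ contains a zero of $u$.
* Otherwise $t=\sqrt r$. By (H1), a path in $\{u>k\}$ leads from the cell out of $\hat Q$. So $\hat Q$ contains at least $r=t^2$ sites with $k<u\le t$.

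On the other hand, (H2) gives
$$\tfrac12H(u\wedge t)+\tau|\{k<u\le t\}|\le Y(A)+\lambda tN^{d-1}\le2tY(A)/k .$$
The boxes $\hat Q$ cover each site of the torus a bounded number of times. Hence $\mathcal Q_r$ has at most $CY(A)\log r/(kt)$ mixed cells. The sum over dyadic $r$ is at most $CY(A)k^{-2}\log^2k$. ∎

**Proof of Lemma 3.5.** *Step 1: reduction to smooth sets.* Let $v$ and $v'$ be admissible for $(A,U)$ and $(A',U')$. Then $v\wedge v'$ is admissible for $(A\cup A',U\cup U')$, and $v\vee v'$ is admissible for $(A\cap A',U\cap U')$. Moreover
$$\mathcal F(v\wedge v')+\mathcal F(v\vee v')\le\mathcal F(v)+\mathcal F(v').$$
By the four functions theorem, $\mathcal P$ is submodular. It is translation invariant, and $\mathcal P(\emptyset)=0$. Since $\mathcal F(A,U)\ge\tau|U|$, (3.7) gives $\mathcal P\ge-CN^{d-1-\varkappa}$.

Let $\eta$ be a smooth probability density on $\mathbb T^d$. Let $\rho_N$ be its convolution with the indicator of the union of cubes associated with $U_N$. Then $\rho_N\to\rho=\eta*1_V$ smoothly. For every $\omega$, the function $x\mapsto\rho_N((x+\omega)/N)$ is a convex combination of translates of $1_{U_N}$. By (3.6),
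$$\mathcal P(U_N)\ge\int_0^1\mathbb E\,\mathcal P\big(\{x:\rho_N((x+\omega)/N)\ge s\}\big)\,ds .$$
By Sard's theorem, for almost every $s$ the sets $V_N=\{\rho_N\ge s\}$ converge smoothly to the smooth set $V'=\{\rho\ge s\}$. Let $f=f^\omega$ be the discretisation of $\theta\operatorname{dist}(\cdot,V_N)$. We claim that
$$\liminf_{N\to\infty}N^{1-d}\,\mathbb E\,\mathcal P(U_f)\ge\int_{\partial V'}(c_K-\gamma_M-C/k).\tag{3.13}$$
Given this, Fatou's lemma and the coarea formula bound $\liminf N^{1-d}\mathcal P(U_N)$ from below by
$$\int|\nabla\rho|\,\big(c_K-\gamma_M(\nabla\rho/|\nabla\rho|)-C/k\big).$$
As $\eta$ tends to a point mass, Reshetnyak's theorem gives the lemma.

*Step 2: completing the square.* We prove (3.13). It is clear if $\partial V'=\emptyset$. Otherwise put $U=U_f$, $v_0=\Psi(f)$ and $n=N^{d-1}\operatorname{Per}V'$. The constants $C$ below depend only on $d$ and $\varepsilon$. Terms $O(N^{d-2})$ may depend on all fixed parameters.

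For large $N$ we have $\mathcal F(v_0)\le\tau|U|+CKn$. Since $\sqrt\chi$ is $1/K$-Lipschitz, (3.9) gives
$$\Big|\mathbb E\big(\mathcal F(v_0)-\tau|U|\big)-N^{d-1}\int_{\partial V'}(c_K-\beta)\Big|\le Cn/K.\tag{3.14}$$

Let $\sigma$ be a smooth monotone truncation of the signed distance from $\partial V_N$, positive outside $V_N$. We choose it to equal the signed distance in a fixed neighbourhood of $\partial V'$, to satisfy $|\nabla\sigma|\le1$, and to be bounded in $C^3$ uniformly in $N$. Put $\ell(x)=\theta N\sigma((x+\omega)/N)$. Then $f=\ell^+$ near $S_f$, and $\Delta\ell=O(1/N)$.

Let $G(v)=\int_0^v\sqrt p$. For an oriented edge $e=(x,y)$ define
$$q_e(v)=\frac12\int_0^1\Big(\nabla_ev-\sqrt{p((1-s)v_x+sv_y)}\;\nabla_e\ell\Big)^2ds\ \ge0 .$$
Expand the square. The cross term is $-\nabla_e\ell\,\nabla_eG(v)$. We also have $|p''|\le2/K^2$ and $\frac14\sum_{e\ni x}(\nabla_e\ell)^2=\tau|\nabla\sigma|^2+O(N^{-2})$. Summation by parts gives
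$$\mathcal F(v)=\sum_eq_e(v)+\tau\sum_x(1-|\nabla\sigma|^2)p(v_x)-\sum_xG(v_x)\Delta\ell_x+\mathrm{err},\tag{3.15}$$
where $|\mathrm{err}|\le CH(v)/K^2+O(N^{d-2})$.

Let $v$ attain $\mathcal F(A,U)$. As $v_0$ is admissible,
$$H(v)+\tau\sum_{x\notin U}p(v_x)\le CKn .$$
Choose a cut-off $0\le b\le k+\theta$ that equals $k+\theta$ on $\{|\ell|\le\theta\}$, vanishes on $\{|\ell|\ge\theta M/2\}$, and has increments at most $Ck/M$. Then $H(b)\le Cnk^2/M=Cn/k$.

Replace $v$ by $v\wedge b$ on $U$. This leaves $v$ unchanged on $S_f$ and increases $\mathcal F(v)$ by at most $H(b)$. Since $G(2K)-G\le2Kp$, we now have $\sum_x|G(v_x)-G(v_{0,x})|=O(N^{d-1})$.

Compare (3.15) for $v$ and for $v_0$. The third sums differ by $O(N^{d-2})$. The second sum is not smaller for $v$, because $p(v)\ge p(v_0)$ wherever $|\nabla\sigma|\neq1$.

Let $\mathcal L$ be the set of edges with both ends in $\{|\ell|\le\theta M\}$. On the other edges inside $U$ we have $v=v_0=0$. On the other edges outside $U$ we have $q_e(v_0)\le C/K^2$, and at most $CKn$ of these terms are non-zero. Therefore
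$$\mathcal F(A,U)-\mathcal F(v_0)\ge\sum_{e\in\mathcal L}\big(q_e(v)-q_e(v_0)\big)-Cn/k.\tag{3.16}$$

*Step 3: a bounded perturbation.* Let $w=v$ on $U$. Outside $U$, let $w$ be the truncation of $v-\ell$ to $[-b,b]$. For large $k$, this $w$ is admissible for $e_M(A,f,\mathbb T_N)$. We claim that
$$\tfrac12\big(\nabla_e(f+w-\ell)\big)^2\le q_e(v)+\tfrac12(\nabla_eb)^2\qquad(e\in\mathcal L).$$
If $e\subset U$, the left side equals $q_e(v)$. Otherwise $f+w-\ell$ is the truncation of $v-\ell$ at both ends of $e$, because $0\le v-\ell\le b$ on $S_f$. There are three cases.

* If $v\le K$ at both ends, then $q_e(v)=\frac12(\nabla_e(v-\ell))^2$, and the claim follows.
* If $v\ge K/2$ at both ends, then the truncation equals $b$ at both ends.
* Otherwise $|\nabla_ev|\ge K/2$, so $q_e(v)\ge cK^2$, while the left side is at most $Ck^2$.

On $\mathcal L$ we have $q_e(v_0)=\frac12(\nabla_e(f-\ell))^2$. Also $\sum_e\nabla_e\ell\,\nabla_ew=-\sum_xw_x\Delta\ell_x=O(N^{d-2})$. So (3.16) becomes
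$$\mathcal F(A,U)\ge\mathcal F(v_0)+e_M(A,f,\mathbb T_N)-Cn/k .$$
Summing over $A$ gives
$$\mathcal P(U)\ge\mathcal F(v_0)-\tau|U|-\mathcal N_M(f,\mathbb T_N)-Cn/k .$$
Now (3.13) follows from (3.14) and Proposition 3.2. ∎

### 3.5. Continuity and sign of the line tension

The next two propositions complete the proof of Theorem 1.2.

**Proposition 3.6.** *The functions $\gamma_M$ converge uniformly. In particular $\gamma$ is finite and continuous.*

*Proof.* Fix a small smooth convex body with a flat face. Given $\nu$, let $V\subset\mathbb T^d$ be a rotated copy whose flat face has normal $\nu$. Let $f=f^\omega$ discretise $\theta\operatorname{dist}(\cdot,V)$. Take $M'>M=k^3$, and take $K\ge k^4$ large compared with $M'$.

For $A\subset U_f$, let $w$ attain $e_{M'}(A,f,\mathbb T_N)$. Taking the positive part, we may assume $u'=f+w\ge0$. Let $u(x)$ be the maximum, over all paths from $x$ to $\{f>\sqrt N\}$, of the minimum of $u'$ along the path. Then (H1) holds and $0\le u\le u'$. For neighbours we have $u(x)\ge u'(x)\wedge u(y)$, so $|\nabla_eu|\le|\nabla_eu'|$. Also $u=f$ at distance more than $CM'$ from $S_f$. Hence
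$$\mathcal F(\Psi(u))\le\mathcal F(\Psi(f))+e_{M'}(A,f,\mathbb T_N).\tag{3.17}$$

Put $\mathcal E(A)=\mathcal F(\Psi(u))-c_KN^{d-1}\operatorname{Per}V$. Then (H3) is immediate. We check (H2) with $\lambda$ independent of $\nu$, $k$, $M'$ and $K$.

For $t>K/2$, it follows from $H(u\wedge t)+|\{u\le t\}\setminus U_f|\le CtN^{d-1}$ and $\mathcal E(A)\ge\tau|U_f|-CKN^{d-1}$.

For $t\le K/2$, put $v=\Psi(u)\vee2t$. Then $\mathcal F(\Psi(u))\ge H(u\wedge2t)+\mathcal F(v)$. Apply (3.15) to $v$, sharing each $q_e$ equally between the ends of $e$. If $u\le2t$ at a site and at all its neighbours, that site contributes $\tau+O(N^{-2})$ to the first two sums. This applies to all but $2H(u\wedge2t)/t^2$ sites of $\{u\le t\}$.

Outside a layer of bounded width, $G(v)$ equals $2t$ on $U_f$ and $c_K/\theta$ elsewhere. By the divergence theorem,
$$-\sum_xG(v_x)\Delta\ell_x=(c_K-2\theta t)N^{d-1}\operatorname{Per}V+O(N^{d-2}).$$
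As $H(v)\le CKN^{d-1}$, (H2) follows.

Apply Proposition 3.3. It holds along every sequence $\omega_N$, and hence uniformly in $\omega$. Insert (3.17), average over $\omega$, and use (3.14) and Proposition 3.2. This gives
$$\int_{\partial V}(\gamma_{M'}-\gamma_M)\le Ck^{-1/2}.$$
The integrand is non-negative. Restricting to the flat face yields $\gamma_{M'}(\nu)-\gamma_M(\nu)\le Ck^{-1/2}$, uniformly in $\nu$ and $M'$. ∎

**Proposition 3.7.** *We have $\gamma(\nu)>0$ for every $\nu$.*

*Proof.* Let $R$ be a large power of two. Put $Q=Q_R$, $L=(\log R)^2$, $M=\lceil L^3\rceil$ and $\ell=\ell_{\nu,t}$. In this proof $H$ counts the edges with at least one end in $Q$. For a lattice function $\psi$ define
$$T(\psi)=Z_Q^{-1}\int 1\{|\phi-\psi|\le L\text{ on }Q\}\,e^{-H(\phi)}\prod_{x\in Q}\big(d\phi_x+\varepsilon\delta_0(d\phi_x)\big),$$
where $\phi=\psi$ outside $Q$. The four functions theorem and the symmetry $\phi\mapsto-\phi$ give
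$$T(0)\,T(\ell)\le T(\ell^+)\,T((-\ell)^+).\tag{3.18}$$

*The left side.* All variances are at most $C\log R$. So for any pinned set, the centred field is bounded by $L/2$ with probability at least $\frac12$. By Lemma 3.1(c),
$$\log T(0)\ge\tau|Q|+\tfrac\alpha2|\partial Q|-CR^{d-1-\varkappa}.$$
The function $\ell$ is harmonic. Pinning a set $A\subset\{|\ell|\le\theta\}$ moves the mean by at most $\theta$ and raises its energy by at most $C|A|$. Thus
$$T(\ell)\ge\tfrac12e^{-H(\ell)}\sum_{A\subset Q\cap\{|\ell|\le\theta\}}W_Q(A)e^{-C|A|}.$$
The sum is always at least one.

For $t$ in an interval $I$ of length $cR$, the set $Q\cap\{|\ell|\le\theta\}$ contains a sequence of $n\ge cR^{d-1}$ distinct sites with consecutive distances at most $C$. Split the sequence into groups of $j$ consecutive sites, and choose one pin in each group. Given the earlier pins, each pin after the first has variance at most $Cj$. By (3.3), the sum is at least $R^{-1/2}(c\sqrt j)^{\lfloor n/j\rfloor}$. Taking $j$ large and fixed, we get
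$$\log T(\ell)\ge-H(\ell)-\log2+c_1R^{d-1}1_I(t)\qquad\text{with }c_1>0 .$$

*The right side.* Put $f=(\ell-L)^+$. Only pins in $U_f$ contribute to $T(\ell^+)$. By (3.2),
$$T(\ell^+)\le\sum_{A\subset U_f\cap Q}W_Q(A)e^{-H(f+w)} .$$
Here $w$ depends on $A$, vanishes on $A$, satisfies $|w|\le2L$, and equals $\ell^+-f$ on $\partial Q$.

Choose a cut-off $b\ge0$ that equals $2L$ on $\{|\ell-L|\le\theta\}$, vanishes on $\{|\ell-L|\ge\theta M/2\}$, and has increments at most $CL/M$. Let $w'$ be the truncation of $w$ to $[-b,b]$. It is admissible for $e_M(A,f,Q)$, and $H(w')\le H(w)+H(b)$.

Let $n_t$ be the number of sites of $\partial Q$ within distance $CM$ of the plane $\{\ell=0\}$. The function $w-w'$ vanishes on the support of $\Delta f$. At the remaining sites of $\partial Q$, it equals $L$ wherever $f>0$. Summation by parts gives
$$\sum_e\nabla_ef\,\nabla_e(w-w')=L\sum_{x\in Q}\Delta f_x+O(Ln_t).$$
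Therefore
$$\log T(\ell^+)\le\mathcal N_M(f,Q)+\tau|U_f\cap Q|+\tfrac\alpha2|U_f\cap\partial Q|-H(f)-L\sum_Q\Delta f+H(b)+CL^2n_t .$$
The corresponding bound holds for $T((-\ell)^+)$, with $f'=(-\ell-L)^+$.

*Integration over $t$.* Inserting these bounds in (3.18) gives
$$\begin{aligned}\mathcal N_M(f,Q)+\mathcal N_M(f',Q)\ge{}&c_1R^{d-1}1_I(t)+\big[H(f)+H(f')-H(\ell)\big]\\&-\tau|Q\cap\{|\ell|\le L\}|+L\sum_Q\Delta(f+f')-\mathrm{err}_t .\end{aligned}$$
Integrate over $|t|\le10dR$ and divide by $R^d$. The error contributes $O(L^2/M+L^2M/R+R^{-\varkappa})=o(1)$. The three middle terms can be integrated edge by edge and site by site. Up to $O(L/R)$ they contribute, in order,
$$-\theta L-2\beta(\nu),\qquad-\theta L,\qquad2\theta L .$$
Hence $\gamma_{M,R}(\nu)+\gamma_{M,R}(-\nu)\ge c-o(1)$ with $c>0$. Since $M^3R^{-\varkappa}\to0$, (3.8) gives $2\gamma(\nu)\ge c$. ∎

## Appendix A. Partition functions

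Consider a centred gradient model on $\mathbb Z^d$ or $\mathbb T_N$ in which each site is either frozen or has pinning strength $\varepsilon_x\in\{0,\varepsilon\}$. We assume that some site is frozen and that only finitely many are not. Let $\alpha(y)$ be the logarithm of the factor by which the partition function is divided when $y$ is frozen.

**Lemma A.1.** *If $y$ has a frozen neighbour, then $|\alpha(y)|\le C$.*

*Moreover, there are $\alpha_0,\alpha_1\in\mathbb R$ and $\varkappa\in(0,1)$ with the following property. Let $L\ge1$, with $L\le N/4$ on the torus, and let $i\in\{0,1\}$. Suppose that within distance $L$ of $y$ the frozen sites are exactly the lexicographic predecessors of $y$ in a coordinate hyperplane through $y$, and that all other sites there have strength $i\varepsilon$. Then $|\alpha(y)-\alpha_i|\le CL^{-\varkappa}$.*

*Proof.* Let $s=\sum_{x\sim y}\phi_x$. Integrating out $\phi_y$ shows that $e^{-\alpha(y)}$ is the expectation of
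$$\varphi(s)=\big(\varepsilon_y+\sqrt{\pi/d}\;e^{s^2/4d}\big)^{-1}.$$
This function is positive, bounded and Lipschitz. The field is a mixture of centred Gaussian fields, and a frozen neighbour bounds the variance of $s$. This proves the first claim.

Let $\mu^\psi$ be the conditional law within distance $L$ of $y$, given the values $\psi$ outside. By the four functions theorem, it increases stochastically with $\psi$. Both $\mu^\psi$ and $\mu^0$ lie between $\mu^{-|\psi|}$ and $\mu^{|\psi|}$, and the functions $Cs\pm\varphi(s)$ are increasing. Hence
$$|\mu^\psi(\varphi)-\mu^0(\varphi)|\le C\mu^{|\psi|}(s).$$

Expand over the pinned set. For $x\sim y$, the mean $\mu^{|\psi|}(\phi_x)$ is at most the integral of $|\psi|$ against the exit distribution of a random walk from $x$ killed on the frozen half-hyperplane. In each dyadic annulus around $y$, the walk is killed with probability at least $c$. So this distribution has mass at most $CL^{-2\varkappa}$ for some $\varkappa\in(0,1)$.

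At the exit sites, the resistance bound shows that $|\psi|$ has mean at most $C\sqrt{\log 2L}$. Thus $|e^{-\alpha(y)}-\mu^0(\varphi)|\le CL^{-\varkappa}$. By lattice symmetry, $\mu^0(\varphi)$ depends only on $L$ and $i$. Applying the last bound to models frozen outside a larger box shows that it converges as $L\to\infty$, at the same rate. The limit is positive by the first claim, and we call it $e^{-\alpha_i}$. ∎

*Proof of Lemma 3.1.* Put $\alpha=\tau+\alpha_0-\alpha_1$.

(a) The constraints on $w$ act site by site. Hence $e_M(A,f,Q)$ differs from $e_M(A\cap Q',f,Q')+e_M(A\cap Q'',f,Q'')$ by at most $CM^2$ for each site of $\Pi\cap Q$ within distance $M+1$ of $S_f$. Make this replacement. The new energy depends only on the pins outside $\Pi$ that lie within distance $M$ of $S_f$.

Fix these pins. The sum over the other pins is a partition function of the type in Lemma A.1. Freeze the sites of $\Pi\cap Q$ in lexicographic order. Each has a frozen neighbour when its turn comes. If $L=\operatorname{dist}(y,S_f\cup Q^c)\ge4M$, then $\alpha(y)$ is within $CL^{-\varkappa}$ of $\alpha_1$ for $y\in U_f$, and of $\alpha_0$ otherwise. For smaller $L$ it is bounded. Treat $Z_Q$ in the same way.

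After freezing, everything factorises. Up to the stated error, the difference in (a) is
$$(\alpha_1-\alpha_0-\tau+\alpha)\,|U_f\cap\Pi\cap Q|=0 .$$
The sites of $\partial Q\cap\Pi$ are absorbed in the error.

(b) Argue in the same way with the $d$ coordinate hyperplanes through the origin. By (3.3) and our convention for $Z_{\mathbb T_N}$, freezing the first site costs $O(\log N)$. The sites near the intersections of the hyperplanes contribute $O(N^{d-1-\varkappa})$.

(c) For a pure box, $\mathcal N_M(f,Q)$ equals either $0$ or $\mathcal N_1(0,Q)$. Put $Q^0=Q$, and let $Q^{j+1}$ consist of $2^d$ copies of $Q^j$ together with the walls between them. By (a),
$$|\mathcal N_1(0,Q^{j+1})-2^d\mathcal N_1(0,Q^j)|\le C(2^jr)^{d-1-\varkappa}.$$
By the definition of $\tau$, we have $2^{-jd}\mathcal N_1(0,Q^j)\to0$. Divide by $2^{(j+1)d}$ and sum over $j$.

(d) Freeze the hyperplane $\{y_1=0\}$ site by site, both in $Z_{\mathbb T_N}$ and in $Z_{\mathbb T_N\setminus A}$. Compare the two using Lemma A.1 with $i=0$. The first site and the seams of the lexicographic order contribute $O(N^{d-1-\varkappa})$, as in (b). ∎
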